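\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}\parbox[t]{0.87\linewidth}{#2}\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Halfspaces in graph groups, cohomology, and disjoint\\[1mm]
paths and trees in directed graphs on surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small {\bf Abstract.}
Schrijver proved that disjoint directed paths, and more generally disjoint rooted trees, can be found in polynomial time in a directed graph on a fixed compact orientable surface, provided that a fixed number of faces covers the terminals. His main tools are a polynomial-time algorithm and a good characterization for the cohomology feasibility problem over graph groups. We give a short, self-contained proof of these results.

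We write each constraint as a set of implications between halfspaces of the Cayley graph. The implications coming from one constraint are invariant under left multiplication, and this replaces the theory of periodic words on which the earlier proofs rest. One propagation argument then yields both the algorithm and the characterization.}

\section{Introduction}

The subject of this paper is the theorem of Schrijver \cite{S12} that, for each fixed compact orientable surface $S$ and each fixed $p$, the following problem has a polynomial-time algorithm:
\stmt{trees}{given: a directed graph $D=(V,A)$ embedded on $S$ and, for $i=1,\ldots,k$, a vertex $r_i$ and sets $S_i\subseteq V$ and $A_i\subseteq A$, such that the boundaries of at most $p$ faces cover all $r_i$ and all $S_i$;\\[1mm]
find: vertex-disjoint rooted trees $T_1,\ldots,T_k$, where $T_i$ has root $r_i$, contains $S_i$, and has all its arcs in $A_i$.}
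Here $k$ is part of the input. A special case is the $k$ disjoint paths problem in directed planar graphs for fixed $k$, first solved in \cite{S94}. That problem becomes NP-complete if $k$ is not fixed (Lynch \cite{Ly}), and also if $k=2$ and planarity is dropped (Fortune, Hopcroft, and Wyllie \cite{FHW}). The method has since been an ingredient of fixed-parameter algorithms \cite{CMPP,LMPSZ}.

Most of the work in \cite{S12} goes into an algebraic question, the cohomology feasibility problem over graph groups. The simplest solution known to us is Schrijver's later one in \cite{S15}. Both versions develop the lattice of prefixes of group elements and a calculus of products of convex sets. To bound the running time, they then study periodic elements, by means of cyclic reduction, connected factors, conjugates of powers, and a g.c.d.\ argument. The good characterizations in \cite{S12} require further proofs.

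We use none of this machinery. A constraint is a conjunction of implications between halfspaces (Proposition \ref{closed}), and left multiplication takes such an implication to another one. By this invariance, propagation that goes on for too long exhibits a closed walk whose constraints cannot be met (Propositions \ref{conj} and \ref{depth}). A standard method for 2-satisfiability does the rest. The result is Theorem \ref{cfp}, which comprises the algorithms and characterizations of Theorems 2--5 in \cite{S12}, for all graph groups and all closed sets, finite or not. Theorem \ref{main} solves \eqref{trees}; it is Theorem 12 of \cite{S12}.

The overall plan remains Schrijver's: list the homology types, and handle each by cohomology in an extended dual graph. Propagation, the relevance of 2-satisfiability, and the comparison of closed walks of different lengths all occur in \cite{S12,S15}, where `left-intervals' or `peaks' play the role of our halfspaces. Section \ref{half} is standard material on cube complexes and heaps (Sageev \cite{Sa}, Haglund and Wise \cite{HW}, Viennot \cite{Vi}), which we prove for completeness. The link between such structures and 2-satisfiability is classical; see \cite{BCCV}. We use the implication graph of Aspvall, Plass, and Tarjan \cite{APT} and the limited backtracking of Even, Itai, and Shamir \cite{EIS}. Section \ref{surf} follows \cite{S12} in substance, including the grouping of parallel curves, and is organized around a tree--cotree decomposition (Eppstein \cite{Ep}). What is new is the argument of Sections \ref{conjsec} and \ref{cohom}.

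\section{Graph groups}

\subsection{Halfspaces}\label{half}

A {\em graph group} $G$ has generators $g_1,\ldots,g_k$ and relations $g_ig_j=g_jg_i$ for the pairs $\{i,j\}$ in some set $E$ of two-element subsets of $\{1,\ldots,k\}$. The elements $g_i^{\pm1}$ are the {\em symbols}. Symbols $g_i^{\pm1}$ and $g_j^{\pm1}$ are {\em independent} if $\{i,j\}\in E$; so no symbol is independent of itself. In the Cayley graph of $G$, the step from $x$ to $x\alpha$ has {\em label} $\alpha$. We write $|x|$ for the length of a shortest word for $x$, and $\dist(x,y):=|x^{-1}y|$.

Let $G_i$ be the subgroup generated by the symbols independent of $g_i$. A {\em wall} is a set of edges $\{y,yg_i\}$, where $i$ is fixed and $y$ runs through a left coset of $G_i$. The walls partition the edges, and opposite edges of the square given by a relation lie in the same wall. So any closed path meets any wall an even number of times. Hence each wall is the cut between two complementary sets $h,\bar h\subseteq G$, called {\em halfspaces}. The coset is connected by edges outside the wall, so it lies on one side. Therefore all steps leaving $h$ have the same label, which we call the {\em label} of $h$. Left multiplication permutes the halfspaces and preserves their labels.

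Let $\sep(x,y)$ be the set of halfspaces that contain $x$ but not $y$, ordered by inclusion.

\begin{proposition}\label{basic}
{\rm (i)} A path is shortest if and only if it meets no wall twice. So $\dist(x,y)=|\sep(x,y)|$, and halfspaces are connected.

{\rm (ii)} If the labels of $h$ and $h'$ are not independent, then one of $h\cap h'$, $h\cap\bar h'$, $\bar h\cap h'$, $\bar h\cap\bar h'$ is empty.

{\rm (iii)} The orders in which shortest $x-y$ paths leave the members of $\sep(x,y)$ are exactly the linear extensions of $\sep(x,y)$.
\end{proposition}

\begin{proof}
(i) Every path meets all walls that separate its ends, which gives sufficiency. If a path meets some wall twice, take two of its edges that lie in a common wall and are as close together as possible. They are traversed in opposite directions, so they bound a subpath $\alpha\xi\alpha^{-1}$ with $\alpha=g_i^{\pm1}$ and $\xi\in G_i$. The part $\xi$ meets only walls that separate its ends, so all its symbols are independent of $\alpha$. Hence $\alpha$ and $\alpha^{-1}$ can be deleted.

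(ii) We may assume that the two walls differ. Let the wall of $h$ be given by the coset $xG_i$. Its edges, together with the edges inside $xG_i$ and $xG_ig_i$ whose labels are independent of $g_i$, form a connected graph. This graph avoids the wall of $h'$, so it lies on one side of that wall. The other side is connected and contains no edge of the wall of $h$. So it is contained in $h$ or in $\bar h$.

(iii) The order given by a shortest path clearly extends inclusion. Suppose that two consecutive members are incomparable. Then all four intersections in (ii) are nonempty, so their labels are independent. Exchanging the two steps across a square exchanges the two members. Such exchanges connect any two linear extensions.
\end{proof}

These notions can be handled in polynomial time. The proof of (i) shows how to find shortest words. A halfspace is stored as an edge leaving it, and a point belongs to it if it is nearer to the tail of that edge than to the head. Along a shortest $x-y$ path, the order on $\sep(x,y)$ is the transitive closure of the relation `$h$ is left before $h'$ and their labels are not independent'. Indeed, such pairs are comparable by (ii). Conversely, a covering pair is consecutive in some linear extension and cannot be exchanged there.

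If $x\notin h$, take $y\in h$ and a shortest $x-y$ path that begins by leaving exactly the members of $\sep(x,y)$ contained in $\bar h$. This brings us to a point $x'\in h$ such that
\stmt{proj}{each halfspace that contains $x'$ but not $x$ contains $h$.}
We call $x'$ the {\em projection} of $x$ on $h$. By \eqref{proj}, it is the point of $h$ nearest to $x$.

The {\em depth} of $h$ is $|h|:=\min\{|x|\mid x\in h\}$, which can be computed by projecting $1$. Clearly $|\gamma h|\leq|\gamma|+|h|$ for $\gamma\in G$, and $h\subseteq h'$ implies $|h'|\leq|h|$. Moreover,
\stmt{size}{if all halfspaces containing $x$ have depth at most $B$, then $|x|\leq 2kB$.}
For by (ii), the members of $\sep(x,1)$ with a given label form a chain, and the depth of its smallest member is at least the number of members.

\subsection{Closed sets}

A subset of $G$ is {\em convex} if it contains every shortest path between two of its points. As in \cite[Section 3.5]{S12}, a set $H$ is {\em closed} if $1\in H$ and both $H$ and $H^{-1}$ are convex. Then $H$ contains every segment of every shortest word for one of its elements. In a free group this property characterizes the closed sets among the nonempty ones.\footnote{The abstract of \cite{S12} mentions only the segment property. For other graph groups convexity is needed too. In $\mathbb Z^k$, let $H$ consist of the incidence vectors of the sets that contain no edge of a given hypergraph. Two parallel arcs can express $y\in H$ and $(1,\ldots,1)-y\in H$, and this is the NP-complete 2-colouring problem.}

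For halfspaces $h\subseteq h'$, let $[h,h']$ be the finite set of halfspaces $j$ with $h\subseteq j\subseteq h'$. Let $\omega(h,h')$ be the product of their labels, taken along a linear extension. Incomparable members have independent labels, so the choice of extension does not matter.

\begin{proposition}\label{closed}
Let $H$ be closed.

{\rm (i)} For halfspaces $h\subseteq h'$ one has $hH\subseteq h'$ if and only if $\omega(h,h')\notin H$.

{\rm (ii)} If $x^{-1}y\notin H$, then $hH\subseteq h'$ for some $h,h'\in\sep(x,y)$.
\end{proposition}

\begin{proof}
(i) The inclusion $hH\subseteq h'$ says that $x^{-1}y\notin H$ whenever $x\in h$ and $y\notin h'$. For any such $x,y$, the members of $[h,h']$ are consecutive in some linear extension of $\sep(x,y)$. So $\omega(h,h')$ is a segment of a shortest word for $x^{-1}y$. This gives sufficiency. Moving $x$ and $y$ to the ends of that segment gives necessity.

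(ii) By passing to subpaths of shortest $x-y$ paths, we may assume that all proper segments of all shortest words for $z:=x^{-1}y$ lie in $H$. Note that $z\neq1$. Suppose that $\sep(x,y)$ has two maximal members, with labels $\alpha$ and $\beta$. Then $z\alpha^{-1},z\beta^{-1}\in H$. The path $z\alpha^{-1},z,z\beta^{-1}$ meets two different walls, so it is shortest. Hence $z\in H$, a contradiction. So there is a unique maximal member $h'$. By the convexity of $H^{-1}$ there is likewise a unique minimal member $h$. Then $\omega(h,h')=z\notin H$, and (i) applies.
\end{proof}

\subsection{Conjugates}\label{conjsec}

The next proposition takes the place of all considerations of periodicity. In it, $\gamma$ and $\delta$ both slide one chain of halfspaces along itself. The hypothesis excludes a short stretch of positions along this chain. Powers of $\gamma$ spread the exclusion over a full shift of $\delta$, and powers of $\delta$ spread it over all of $G$.

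\begin{proposition}\label{conj}
Let $h_0\subsetneq h_1\subsetneq\cdots\subsetneq h_K$ be halfspaces with a common label and with $1\notin h_K$. Let $\gamma,\delta\in G$ and $1\in H\subseteq G$ satisfy
\[
h_0\subsetneq\gamma h_0,\qquad |\gamma|\leq K,\qquad h_KH\subseteq\delta h_0,\qquad |h_0|>3\max\{|\gamma|,|\delta|\}.
\]
Then no conjugate of $\delta$ belongs to $H$.
\end{proposition}

\begin{proof}
Put $\Delta:=\max\{|\gamma|,|\delta|\}$. Consider all halfspaces with the given label that contain $h_0$ but not $1$. By Proposition \ref{basic}(ii) they form a chain $h_0=c_0\subsetneq c_1\subsetneq\cdots\subsetneq c_m$, and $c_K\subseteq h_K$.

Let $\xi\in\{\gamma,\delta\}$, so that $c_0\subsetneq\xi c_0$. We claim that
\stmt{shift}{there is an $s$ with $1\leq s\leq|\xi|$ such that $\xi c_t=c_{t+s}$ whenever $|c_t|>\Delta$.}
Indeed, if $|c_t|>\Delta$, then $\xi c_t$ contains $c_0$ but not $1$, so it belongs to the chain. As $\xi$ preserves labels and inclusion, it takes consecutive members to consecutive members. So it shifts these $c_t$ by a constant $s\geq1$. Each of the $m+1$ halfspaces $\xi c_0,\ldots,\xi c_m$ contains $c_s$ but not $\xi$. So it is one of $c_s,\ldots,c_m$ or it belongs to $\sep(1,\xi)$. This gives $s\leq|\xi|$ and proves \eqref{shift}.

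Let $\gamma$ shift by $b$ and $\delta$ by $d$. Since $|c_0|>3\Delta$, we have $c_{2d}=\delta^2c_0$ and $|c_{2d}|>\Delta$. So \eqref{shift} applies to all $t\leq2d$. As $b\leq K$, the hypothesis gives $c_bH\subseteq c_d$. Multiplying on the left by powers of $\gamma$ we obtain
\begin{equation}\label{spread}
c_{t+b}H\subseteq c_{t+d}=\delta c_t\qquad\text{for all $t\in\{0,b,2b,\ldots\}$ with $t<d$.}
\end{equation}

Let $X:=\{x\in G\mid\delta x\in xH\}$. We must show that $X$ is empty. By \eqref{spread}, $X\cap c_{t+b}\subseteq c_t$ for each of these $t$. Hence $X\cap\delta c_0=X\cap c_d\subseteq c_0$. Since $\delta X=X$, it follows that any $x\in X$ lies in all or in none of the halfspaces $\delta^nc_0$ $(n\in\mathbb Z)$. These are strictly increasing in $n$, and a point $y\in\delta c_0\setminus c_0$ lies in exactly those with $n\geq1$. So infinitely many halfspaces would separate $x$ and $y$, which is impossible.
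\end{proof}

\section{The cohomology feasibility problem}\label{cohom}

\subsection{The problem}

The {\em cohomology feasibility problem} reads:
\stmt{problem}{given: a directed graph $D=(V,A)$, a set $R\subseteq V$, a graph group $G$, and for each arc $a$ an element $\phi(a)\in G$ and a closed set $H(a)\subseteq G$;\\[1mm]
find: $f:V\to G$ with $f(r)=1$ for all $r\in R$ and $f(u)^{-1}\phi(a)f(w)\in H(a)$ for all arcs $a=(u,w)$.}
Such an $f$ is called {\em feasible}. The set $R$ may be empty. The sets $H(a)$ are given by a membership test. Let $\sigma\geq1$ be the maximum of $1$ and all $|\phi(a)|$. `Polynomial' refers to $|V|+|A|+k+\sigma$, and the test is applied only to words of polynomial length.

We add to $D$ the reverse $a^{-1}$ of each arc $a$, with $\phi(a^{-1}):=\phi(a)^{-1}$ and $H(a^{-1}):=H(a)^{-1}$. We also add at each vertex a {\em trivial loop}, with value $1$ and set $\{1\}$. This does not change the problem. For a walk $P=a_1\cdots a_m$ put $\phi(P):=\phi(a_1)\cdots\phi(a_m)$ and $H(P):=H(a_1)\cdots H(a_m)$.

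If $f$ is feasible, then $f(u)^{-1}\phi(P)f(w)\in H(P)$ for each $u-w$ walk $P$. So the following condition is necessary for feasibility:
\stmt{cond}{(i) $\phi(P)\in H(P)$ for each walk $P$ with both ends in $R$;\\[1mm]
(ii) for any two closed walks $P,Q$ at the same vertex there is an $x\in G$ with $x^{-1}\phi(P)x\in H(P)$ and $x^{-1}\phi(Q)x\in H(Q)$.}
We describe an algorithm that finds a feasible function whenever \eqref{cond} holds.

\subsection{Literals and implications}

A {\em literal} is a pair $\ell=(v,h)$ of a vertex and a halfspace. Its {\em depth} is $|h|$ and its {\em negation} is $\neg\ell:=(v,\bar h)$. It is {\em true} for a function $f$ if $f(v)\in h$, and {\em false} otherwise. For each arc $a=(u,w)$ we have an {\em implication}
\begin{equation}\label{imp}
(u,h)\to(w,h')\qquad\text{whenever}\qquad hH(a)\subseteq\phi(a)h'.
\end{equation}
In other words, no $x\in h$ and $y\notin h'$ satisfy $x^{-1}\phi(a)y\in H(a)$. So if $\mu\to\nu$ along $a$, then $\neg\nu\to\neg\mu$ along $a^{-1}$. The trivial loops give $(v,h)\to(v,h')$ for $h\subseteq h'$.

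We say that $\ell$ {\em implies} $\mu$ if a chain of implications leads from $\ell$ to $\mu$. If a chain from $(u,h)$ to $(w,h')$ runs along the walk $P$, then by induction
\begin{equation}\label{chain}
hH(P)\subseteq\phi(P)h';\quad\text{hence}\quad h\subseteq\phi(P)h'\quad\text{and}\quad|h'|\leq|h|+|\phi(P)|.
\end{equation}

A function $f$ {\em violates} $\mu\to\nu$ if $\mu$ is true and $\nu$ is false for $f$. If $f$ violates \eqref{imp}, then both $h$ and $\phi(a)h'$ belong to $\sep(f(u),\phi(a)f(w))$. So Proposition \ref{closed} gives:
\stmt{viol}{a function $f$ that equals $1$ on $R$ is feasible if and only if it violates no implication; the violated implications can be listed in time polynomial in the input and in $\max_v|f(v)|$.}

Call a literal $(r,h)$ {\em forbidden} if $r\in R$ and $1\notin h$. Call $\ell$ {\em consistent} if it implies neither $\neg\ell$ nor a forbidden literal. By contraposition, a consistent literal never implies both $\mu$ and $\neg\mu$.

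\begin{proposition}\label{cons}
If \eqref{cond} holds, then for each implication $\mu\to\nu$ at least one of $\neg\mu$ and $\nu$ is consistent.
\end{proposition}

\begin{proof}
If $\mu$ is consistent, then so is $\nu$. So suppose that neither $\mu=(u,h)$ nor $\neg\mu$ is consistent.

If they imply each other, there are closed walks $P,Q$ at $u$ with $hH(P)\subseteq\phi(P)\bar h$ and $\bar hH(Q)\subseteq\phi(Q)h$. Take $x$ as in \eqref{cond}(ii). Then $x\in h$ gives $x\in\bar h$, and conversely, which is absurd.

Otherwise one of them implies a forbidden literal. Then so does the other, being inconsistent. So $\neg\mu$ implies a forbidden $(r,j)$ and $\mu$ implies a forbidden $(r',j')$. Then $(r,\bar j)$ implies $(r',j')$, along some walk $P$. As $1\in\bar j$, \eqref{cond}(i) gives $\phi(P)\in\bar jH(P)\subseteq\phi(P)j'$. So $1\in j'$, a contradiction.
\end{proof}

\subsection{A bound on the depth}

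Define
\[
N:=2k|V|,\qquad K:=2N\sigma,\qquad M:=2NK,\qquad B:=4M\sigma.
\]

\begin{proposition}\label{depth}
Let \eqref{cond} hold, and let $\ell$ be a consistent literal of depth at most $\sigma$. Then each literal implied by $\ell$ has depth at most $B$.
\end{proposition}

\begin{proof}
Suppose not. Take a shortest chain $\ell=\ell_0\to\cdots\to\ell_m$ ending in a literal of depth more than $B$, and write $\ell_t=(v_t,h_t)$. By \eqref{chain}, each step raises the depth by at most $\sigma$. So $m>M$, and $|h_t|>3M\sigma$ for $m-M\leq t\leq m$.

There are $N$ possibilities for the pair consisting of $v_t$ and the label of $h_t$. So among these $2NK+1$ indices we find $t_0>t_1>\cdots>t_{2K}$ with a common vertex $v$ and a common label. We claim that
\[
h_{t_0}\subsetneq h_{t_1}\subsetneq\cdots\subsetneq h_{t_{2K}}.
\]
Let $s<t$ be two of the indices. Neither $h_s$ nor $h_t$ contains $1$. They are not disjoint, since otherwise $\ell$ would imply both $\ell_t$ and $\neg\ell_t$. Also $h_s\not\subseteq h_t$, since otherwise $\ell_{s-1}\to\ell_t$ would shorten the chain. So Proposition \ref{basic}(ii) gives $h_t\subsetneq h_s$, as claimed.

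Since $t_0-t_K\leq2NK$, there is an $i<K$ with $t_i-t_{i+1}\leq2N$. Let $Q$ be the closed walk followed by the chain from index $t_{i+1}$ to index $t_i$. Let $C$ be the one from $t_{i+K}$ to $t_i$. Then $|\phi(Q)|\leq K\leq M\sigma$ and $|\phi(C)|\leq M\sigma$. Moreover, by \eqref{chain},
\[
h_{t_i}\subsetneq h_{t_{i+1}}\subseteq\phi(Q)h_{t_i}\qquad\text{and}\qquad h_{t_{i+K}}H(C)\subseteq\phi(C)h_{t_i}.
\]
Apply Proposition \ref{conj} to $h_{t_i},\ldots,h_{t_{i+K}}$, with $\gamma:=\phi(Q)$ and $\delta:=\phi(C)$. It shows that $H(C)$ contains no conjugate of $\phi(C)$, contrary to \eqref{cond}(ii).
\end{proof}

\subsection{A subroutine}

Call $f:V\to G$ {\em admissible} if $f$ equals $1$ on $R$ and each literal true for $f$ has depth at most $B$. By \eqref{size}, all values of an admissible function have length at most $2kB$.

To {\em impose} a false literal $(v,h)$ on a function means to replace its value at $v$ by the projection of that value on $h$. By \eqref{proj}, this turns true only literals $(v,j)$ with $j\supseteq h$.

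\medskip\noindent
{\bf Subroutine.} The input is an admissible function $f$ and a literal $\ell$ false for $f$. Put $f':=f$ and impose $\ell$ on $f'$. As long as $f'$ violates some implication $\mu\to\nu$ with $\mu$ false for $f$, impose $\nu$ on $f'$.

The subroutine {\em fails} if it is about to impose a literal of depth more than $B$, or a literal at a vertex of $R$, or more than $2NB$ literals in all. It also fails if $\ell$ is false for the final $f'$. Otherwise it outputs $f'$.

\medskip
The function $f'$ is admissible throughout. So by \eqref{viol} the subroutine takes polynomial time.

\begin{proposition}\label{sub}
{\rm (i)} Each implication violated by the output $f'$ is violated by $f$.

{\rm (ii)} If \eqref{cond} holds and $\ell$ is consistent and of depth at most $\sigma$, then the subroutine does not fail.
\end{proposition}

\begin{proof}
(i) If $f'$ violates $\mu\to\nu$, it also violates $\neg\nu\to\neg\mu$. Since the subroutine has stopped, both $\mu$ and $\neg\nu$ are true for $f$.

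(ii) Each literal that is to be imposed, and hence each literal that turns true, is implied by $\ell$. This follows by induction: when $\mu\to\nu$ is chosen, $\mu$ is false for $f$ and true for $f'$, so it has turned true earlier.

By Proposition \ref{depth}, these literals have depth at most $B$. A false literal at a vertex of $R$ is forbidden, so none is to be imposed. Since $\ell$ is consistent, no literal that has turned true turns false again. So $\ell$ stays true, and each step increases $\sum_v\dist(f(v),f'(v))$. This sum is at most $4kB|V|=2NB$.
\end{proof}

\subsection{The algorithm and a good characterization}

\begin{theorem}\label{cfp}
The cohomology feasibility problem \eqref{problem} is solvable in polynomial time. A feasible function exists if and only if \eqref{cond} holds.
\end{theorem}

\begin{proof}
Start with the constant function $f=1$. It is admissible, and it violates at most $|A|\sigma^2$ implications. While $f$ violates some implication $\mu\to\nu$, run the subroutine once with $\ell:=\nu$ and once with $\ell:=\neg\mu$. If both runs fail, stop. Otherwise replace $f$ by one of the outputs. The new function does not violate $\mu\to\nu$, so by Proposition \ref{sub}(i) the set of violated implications shrinks. Hence in polynomial time we either stop or reach a function that is feasible by \eqref{viol}.

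Suppose that \eqref{cond} holds. Each chosen implication $\mu\to\nu$ is violated by the constant function $1$. So $\mu$ and $\neg\nu$ have depth $0$, and by \eqref{chain}, $\nu$ and $\neg\mu$ have depth at most $\sigma$. One of them is consistent, by Proposition \ref{cons}, and its run does not fail, by Proposition \ref{sub}(ii). So we reach a feasible function. As \eqref{cond} is necessary for feasibility, both assertions follow.
\end{proof}

\section{Directed graphs on surfaces}\label{surf}

\subsection{Flows and homology}

We return to problem \eqref{trees}. The $p$ faces can be found by trying all choices. We may assume that each face is an open disk, since arcs that belong to no $A_i$ can be added so as to cut any face into a single disk. We may also assume that $k\geq1$ and that each $S_i$ is nonempty (add $r_i$ to it).

Replace each $r_i$ as root by a new vertex with an arc to it. Replace each $s\in S_i$ as member of $S_i$ by a new vertex with an arc from it. Draw each new arc in one of the $p$ faces, and put it in $A_i$ only. This gives an equivalent problem, in which the {\em terminals} (the $r_i$ and the members of the $S_i$) are distinct and have degree one. Let $R$ be the set of faces incident with terminals, and let $n:=|V|$.

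The dual graph $D^*$ has the faces as vertices. It has an arc crossing each arc $a$ of $D$ from left to right, which we also denote by $a$. Walks in $D^*$ may use arcs in either direction. For each nonterminal vertex $v$, fix a closed walk $Q_v$ in $D^*$ that goes once around $v$.

Let $G$ be the free group on $g_1,\ldots,g_k$. A {\em flow} is a function $\phi:A\to G$ such that
\stmt{flow}{$\phi(Q_v)=1$ for each nonterminal $v$, the arc leaving $r_i$ has value $g_i^{|S_i|}$, and each arc entering $S_i$ has value $g_i$.}
Call $\psi$ {\em homologous} to $\phi$ if there is a function $f$ from the faces to $G$, equal to $1$ on $R$, with $\psi(a)=f(X)^{-1}\phi(a)f(Y)$ for each arc $a=(X,Y)$ of $D^*$. This is an equivalence relation, and it takes flows to flows.

Any solution $T_1,\ldots,T_k$ of \eqref{trees} has a flow $\psi$. Put $\psi(a):=g_i^t$ if $a$ is an arc of $T_i$ that lies on the paths from $r_i$ to exactly $t$ vertices of $S_i$, and put $\psi(a):=1$ if $a$ is in none of the trees.

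\subsection{Solutions of a given homology type}

\begin{proposition}\label{type}
Given a flow $\phi$, one can in polynomial time either solve \eqref{trees} or establish that $\phi$ is not homologous to the flow of any solution.
\end{proposition}

\begin{proof}
For each arc $a$ of $D^*$, let $H(a)$ consist of $1$ and all $g_i^t$ with $a\in A_i$ and $t\geq1$. For each subwalk $Q$ of each $Q_v$, add to $D^*$ an arc with the same ends as $Q$ and with value $\phi(Q)$. Its set consists of all powers $g_i^t$ with $t\in\mathbb Z$ and $1\leq i\leq k$. All these sets are closed, so Theorem \ref{cfp} applies. It finds, if there is one, a flow $\psi$ homologous to $\phi$ such that
\stmt{good}{$\psi(a)\in H(a)$ for each $a\in A$, and $\psi(Q)$ is a power of a generator for each subwalk $Q$ of each $Q_v$.}
The flow of any solution satisfies \eqref{good}.

Conversely, let $\psi$ be a flow satisfying \eqref{good}, and let $A'_i\subseteq A_i$ be the set of arcs whose value is a positive power of $g_i$. No vertex $v$ meets two of the sets $A'_i$. Otherwise some subwalk of $Q_v$ would have value $g_i^sg_j^t$ with $i\neq j$ and $s,t\neq0$. By \eqref{flow}, the exponents on $A'_i$ form an ordinary flow that sends one unit from $r_i$ to each vertex of $S_i$. So $A'_i$ contains a tree rooted at $r_i$ that covers $S_i$.
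\end{proof}

\subsection{Enumerating homology types}

\begin{proposition}\label{enum}
For fixed $S$ and $p$, one can find in polynomial time a list of flows such that the flow of each solution of \eqref{trees} is homologous to a flow in the list.
\end{proposition}

\begin{proof}
I. Choose a spanning tree $T$ of $D$, ignoring directions. The arcs outside $T$ form a connected spanning subgraph of $D^*$. In it choose a spanning forest $F$ with exactly one face of $R$ in each component. Let $L$ be the set of arcs in neither $T$ nor $F$. By Euler's formula, $|L|=2\eta+|R|-1$, where $\eta$ is the number of handles of $S$. For $e\in L$, let $P_e$ be the walk in $D^*$ that follows $F$ from $R$ to the tail of $e$, traverses $e$, and follows $F$ back to $R$.

Any flow $\psi$ is homologous to a flow $\phi$ with $\phi=1$ on $F$ and $\phi(e)=\psi(P_e)$ for $e\in L$. To see this, let $f(X)$ be the value of $\psi$ on the path in $F$ from $X$ to $R$. The values of $\phi$ on $T$ then follow from \eqref{flow}, working inwards from the leaves. Each is a product in which every known value occurs at most twice. So it suffices to list candidates for the tuple $(\psi(P_e))_{e\in L}$, where $\psi$ is the flow of a solution. Candidates that do not give a flow are dropped. We may assume $L\neq\emptyset$.

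\medskip
II. From each face in $R$ remove an open disk whose boundary meets $D$ exactly in the terminals of that face. Call the remaining surface $\Sigma$. Draw the walks $P_e$ as disjoint simple curves with ends on $\partial\Sigma$, running side by side where they share parts of $F$. We call them {\em cuts}. Cutting $\Sigma$ along them leaves a thickening of $T$, hence a disk. We view it as a polygon with $q:=4|L|$ sides: two copies of each cut, and $2|L|$ pieces of $\partial\Sigma$, which we call {\em borders}.

Consider a solution, with flow $\psi$. In a thin neighbourhood of $T_i$, draw $|S_i|$ disjoint directed curves that follow the paths of $T_i$ from points of $\partial\Sigma$ near $r_i$ to the vertices of $S_i$. Give these {\em strands} the label $g_i$. A directed cut or border {\em reads} the product of the labels of the strands it meets, with exponent $+1$ for a crossing from left to right and $-1$ otherwise. Then the cut $P_e$ reads $\psi(P_e)$, and it has at most $2n^2$ crossings. The words read along the borders do not depend on the solution, and they have at most $2n$ symbols in all. Let $Z$ consist of the $O(n^2)$ group elements given by their segments and the inverses of these.

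In the polygon, the strands fall apart into disjoint {\em chords}. While some chord has both ends on the same copy of a cut, push an innermost such chord across the cut. This removes two crossings that cancel. Next, discard all strands that consist of one chord with both ends on the same border. They cross no cut, and the discarded ends between two remaining ends on a border cancel each other. Now each chord joins two different sides. So the chords that join two given sides lie next to each other; we call them a {\em bundle}. The sizes of the bundles determine the system of strands, apart from directions and labels.

\medskip
III. The {\em route} of a strand is the sequence of sides on which the successive ends of its chords lie. No route is its own reverse, since its two middle terms differ. Call two strands {\em parallel} if their routes are equal or reverse to each other. A strand that lies between two parallel strands somewhere stays between them from end to end, so it is parallel to them. Hence each parallel class forms a ribbon containing no other strands. As $\Sigma$ is orientable, the same element is read across the ribbon, from left to right, at every place. Reading it at a border shows that it belongs to $Z$.

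The leftmost strand of a ribbon contains the first or last chord of some bundle. Otherwise the left neighbours of its chords would join up to a further parallel strand. So there are at most $2\binom q2<q^2$ ribbons.

Keep one strand of each ribbon, and label it with the element read across the ribbon. Each cut still reads $\psi(P_e)$. The resulting system is specified by $\binom q2$ bundle sizes, each at most $2n^2$, and by a direction and a label from $Z$ for each of fewer than $q^2$ strands. We try all $n^{O(q^2)}$ choices of these data. For each choice that fits together to such a system, we list the elements read along the cuts. As $q\leq4(2\eta+p-1)$, this takes polynomial time.
\end{proof}

\subsection{Disjoint paths and trees}

\begin{theorem}\label{main}
Problem \eqref{trees} is solvable in polynomial time whenever the compact orientable surface $S$ and the number $p$ are fixed.
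\end{theorem}

\begin{proof}
Apply Proposition \ref{type} to each flow in the list of Proposition \ref{enum}. If \eqref{trees} has a solution, then at least one of these applications returns a solution.
\end{proof}

Taking $A_i=A$ and $|S_i|=1$ gives disjoint directed paths. Taking moreover the sphere for $S$ and $p=2k$ gives a polynomial-time algorithm for $k$ disjoint paths in directed planar graphs, for each fixed $k$.

\end{document}
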